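\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of hyperconvexity]{A short proof that bounded pseudoconvex domains with H\"older or continuous boundary are hyperconvex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that bounded pseudoconvex domains in $\mathbb C^n$ with H\"older, or merely continuous, boundary are hyperconvex. Near each boundary point the required plurisubharmonic function is given by an explicit formula.
\end{abstract}

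\maketitle

\section{Introduction}

Hyperconvexity \cite{Stehle} of a bounded domain $\Omega\subset\mathbb C^n$ means that $\Omega$ carries a negative continuous plurisubharmonic (psh) function which tends to $0$ at $\partial\Omega$. Such a domain is pseudoconvex. The punctured disc shows that the converse needs a hypothesis on the boundary.

The converse was proved for $C^2$ boundaries by Diederich-Forn{\ae}ss \cite{DF}, for $C^1$ boundaries by Kerzman-Rosay \cite{KR}, for Lipschitz boundaries by Demailly \cite{Demailly}, and for log-Lipschitz boundaries by Avelin-Hed-Persson \cite{AHP}. Chen \cite{Chen} reached H\"older boundaries by iterating an estimate for the relative extremal function, and asked whether continuity is enough. An affirmative answer was recently given by Wang-Yang \cite{WY}, and Harz \cite{Harz} found a variant of their argument. Both proofs study an envelope of psh functions: the pluricomplex Green function in \cite{WY}, the largest psh minorant of a defining function in \cite{Harz}. Both depend on Poletsky's theory \cite{Poletsky,Edigarian}, which represents the envelope as an infimum over all analytic discs, and both obtain a continuous exhaustion from a theorem of B{\l}ocki \cite{Blocki}.

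We call $\partial\Omega$ continuous (resp.\ H\"older) if every boundary point is the origin of complex affine coordinates $z=(z',z_n)$ in which, for some ball $B$ centered at $0$,
\begin{equation}\label{eq:graph}
\Omega\cap B=\{z\in B:\ \Im z_n<g(z',\Re z_n)\}
\end{equation}
with $g$ continuous (resp.\ H\"older continuous). This note contains an elementary proof of the theorems of Chen and Wang-Yang.

\begin{theorem}\label{th:Main}
Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain. If $\partial\Omega$ is continuous, in particular if it is H\"older, then $\Omega$ is hyperconvex.
\end{theorem}

The idea is to attach to $z\in\Omega$ a fixed inward segment $[z,z+v]$, and to measure the largest ellipse with foci $z$ and $z+v$ that fits into $\Omega$ within the complex line $z+\mathbb Cv$. Its size is
\begin{equation}\label{eq:r}
r(z):=\inf\left\{|\Im\zeta|:\ \zeta\in\mathbb C,\ z+(\sin^2\zeta)\,v\notin\Omega\right\}.
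\end{equation}
As $z$ approaches the boundary, the ellipse collapses to the segment and $r(z)\to0$. The continuity principle shows that $-r$ is psh (Lemma \ref{lm:Key}). No extremal function, disc formula or regularization is needed. Like \cite{Chen,WY,Harz}, we finish with the localization theorem of Kerzman-Rosay. A reader who accepts that theorem can stop after \S\,3; for completeness we prove it in \S\,4.

The closest earlier work is \cite{WY,Harz}. The function $\sin^2\zeta$ is the Joukowski map $(2-w-w^{-1})/4$ at $w=e^{2i\zeta}$, and the device of deforming a disc through this map before applying the continuity principle is found in both papers. There it is applied to nearly extremal discs, in order to estimate an envelope. Here it is applied to affine discs, and it yields the plurisubharmonicity of an explicit function. Wang and Yang attribute their argument to the AI-generated manuscript \cite{Nome}, which we know only from their account. According to it, \cite{Nome} also derives the theorem from a psh property of the nome of a varying simply connected plane domain, proved by a curvature formula or by a double covering built from the Joukowski map. One may regard $r$ as an elementary substitute for that conformal invariant.

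\section{A plurisubharmonic function defined by ellipses}

Let $\Delta$ be the unit disc and $\delta$ the distance to $\partial\Omega$. Pseudoconvexity enters only through the classical \emph{continuity principle}: if $f_t:\overline\Delta\to\mathbb C^n$, $-1\le t\le1$, is a continuous family of analytic discs with $f_0(\overline\Delta)\subset\Omega$ and $f_t(\partial\Delta)\subset\Omega$ for all $t$, then $f_t(\overline\Delta)\subset\Omega$ for all $t$.\footnote{By compactness, $\delta\ge c>0$ on all the circles $f_t(\partial\Delta)$. Since $-\log\delta$ is psh, every disc of the family that lies in $\Omega$ lies in $\{\delta\ge c\}$. Hence the set of such $t$ is both open and closed.}

For $y\ge0$ put
$$
E_y:=\{\sin^2\zeta:\ |\Im\zeta|\le y\}.
$$
This set is compact because $\sin^2$ has period $\pi$. We have $E_0=[0,1]$, and for $y>0$ it is a filled ellipse with foci $0$ and $1$.

\begin{lemma}\label{lm:Key}
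Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain and $0\ne v\in\mathbb C^n$. Let $D\subset\Omega$ be an open set such that $z+tv\in\Omega$ for all $z\in D$ and $0\le t\le1$. Define $r$ by \eqref{eq:r}. Then $-r$ is a negative psh function on $D$.
\end{lemma}

\begin{proof}
The infimum in \eqref{eq:r} is taken over a nonempty closed $\pi$-periodic set of $\zeta$, so it is attained. Thus for $y\ge0$,
\begin{equation}\label{eq:level}
r(z)>y\iff z+E_y\,v\subset\Omega.
\end{equation}
This is an open condition on $z$, and on $D$ it holds for $y=0$. So $r$ is positive and lower semicontinuous on $D$.

Let $f:\overline\Delta\to D$ be a complex affine disc. We must show that $r(f(0))$ is at least the mean value of $r\circ f$ over $\partial\Delta$. As $r\circ f$ is positive and lower semicontinuous, this mean value is the supremum of $\Re h(0)$ over the holomorphic polynomials $h$ with
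$$
0<\Re h<r\circ f\quad\text{on }\partial\Delta.
$$
Fix such an $h$ and consider the discs
$$
f_{s,t}(\lambda):=f(\lambda)+\sin^2\big(s+it\,h(\lambda)\big)\,v,\qquad s\in\mathbb R,\ \ -1\le t\le1.
$$
The disc $f_{s,0}=f+(\sin^2s)\,v$ lies in $\Omega$ by hypothesis. For $|\lambda|=1$ we have
$$
|\Im(s+it\,h(\lambda))|\le\Re h(\lambda)<r(f(\lambda)),
$$
so that $f_{s,t}(\partial\Delta)\subset\Omega$. The continuity principle, applied for each fixed $s$, gives $f_{s,t}(0)\in\Omega$ for all $s$ and $t$. Since the points $s+it\,h(0)$ fill the strip $|\Im\zeta|\le\Re h(0)$, we conclude from \eqref{eq:level} that $r(f(0))>\Re h(0)$.
\end{proof}

\begin{remark}
This is the classical argument that the Hartogs radius of a pseudoconvex domain has plurisuperharmonic logarithm (compare \cite{Hormander}, \S\,2.6), with confocal ellipses in place of concentric discs. The lemma is also in the spirit of S{\l}odkowski's theorem on maxima over analytic multifunctions \cite{Slodkowski}. When a disc shrinks to its center, the logarithm of its radius tends to $-\infty$. When $E_y$ shrinks to the segment, $y$ tends to $0$. This is why we obtain a bounded function.
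\end{remark}

\section{Proof of Theorem \ref{th:Main}}

We use the localization theorem (\cite{KR}, Proposition 1.1) in the following form.

\begin{proposition}[Kerzman-Rosay]\label{prop:KR}
Let $\Omega\subset\mathbb C^n$ be a bounded domain. Suppose that every boundary point has an open neighborhood $U$ such that $\Omega\cap U$ carries a negative continuous psh function tending to $0$ at each point of $\partial\Omega\cap U$. Then $\Omega$ is hyperconvex.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:Main}]
Fix a boundary point and take coordinates as in \eqref{eq:graph}. After a dilation we may assume that $B=\{|z|<4\}$. Set
$$
d(z):=g(z',\Re z_n)-\Im z_n,\qquad v:=(0,\dots,0,-i).
$$
Then $d$ is continuous, $\Omega\cap B=\{z\in B:d(z)>0\}$, $d=0$ on $\partial\Omega\cap B$, and
\begin{equation}\label{eq:shift}
d(z+tv)=d(z)+t\quad\text{for real }t.
\end{equation}
Let $U:=\{z:|z|<1,\ d(z)<1\}$ and $D:=\Omega\cap U$. Since $|\sin\zeta|^2\le\cosh^2(\Im\zeta)$ and $\cosh^21<3$, we have $z+E_1v\subset B$ for $z\in U$. All points considered below therefore lie in $B$.

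By \eqref{eq:shift}, Lemma \ref{lm:Key} applies, so $-r$ is negative and psh on $D$. For $z\in D$ choose $y>0$ with $\sinh^2y=d(z)$. Then $y\le\sqrt{d(z)}$, and the point $z+\sin^2(iy)\,v=z-d(z)v$ is not in $\Omega$ by \eqref{eq:shift}. Hence
\begin{equation}\label{eq:est}
0<r(z)\le\sqrt{d(z)}<1,\qquad z\in D.
\end{equation}
In particular, $r$ tends to $0$ at each point of $\partial\Omega\cap U$.

To see that $r$ is continuous on $D$, it remains to check upper semicontinuity. Let $z\in D$ and $r(z)<y<1$. There is a $\zeta$ with $|\Im\zeta|<y$ and $d(z+(\sin^2\zeta)v)\le0$. As $\sin^2$ is an open map, we can move $\zeta$ within this open strip so that $\sin^2\zeta$ decreases by a small positive number. By \eqref{eq:shift} we then have $d(z+(\sin^2\zeta)v)<0$. This inequality persists when $z$ is moved slightly, so $r<y$ near $z$.

Thus $-r$ satisfies the hypothesis of Proposition \ref{prop:KR}, and $\Omega$ is hyperconvex.
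\end{proof}

\begin{remark}
Suppose that $g$ is H\"older of order $\beta\le1$. Comparing $z\in D$ with a nearest boundary point gives $d(z)\lesssim\delta(z)^\beta$, so \eqref{eq:est} yields
$$
r(z)\lesssim\delta(z)^{\beta/2},\qquad z\in D.
$$
The local estimate in \cite{Chen} is a negative power of $|\log\delta|$. A square root bound like \eqref{eq:est} was obtained for the local Green function in \cite{WY}.
\end{remark}

\section{From local to global}

The plan of the following proof is that of \cite{KR} (see also \cite{CM}): reparametrize the local functions so that they become comparable, then patch them by a maximum.

\begin{proof}[Proof of Proposition \ref{prop:KR}]
By Lebesgue's covering lemma there are $\varepsilon>0$ and $a_1,\dots,a_N\in\partial\Omega$ such that $V:=\bigcup_jB(a_j,\varepsilon)$ contains $\partial\Omega$ and each closed ball $\overline B(a_j,2\varepsilon)$ lies in one of the given neighborhoods. Write $-r_j$ for the corresponding psh function. Extended by $0$ to $\partial\Omega$, the function $r_j$ is continuous on $K_j:=\overline\Omega\cap\overline B(a_j,2\varepsilon)$, and we may assume that $r_j\le1$ there.

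The functions $\ell_j(z):=M+|z-a_j|^2-|z|^2$ are real affine. Fix $M$ so large that they are all positive on $\overline\Omega$. If $|z-a_j|=2\varepsilon$ and $|z-a_k|<\varepsilon$, then $\ell_j(z)-\ell_k(z)>3\varepsilon^2$. So there is a number $q>1$ such that
\begin{equation}\label{eq:ell}
\ell_j>q\,\ell_k\quad\text{on }\Omega\cap\partial B(a_j,2\varepsilon)\cap B(a_k,\varepsilon),\quad\text{for all }j,k.
\end{equation}

The functions $r_j$ and $r_k$ have the same zeros on the compact set $K_j\cap K_k$. Hence for each $c>0$ there is a $C_c>0$ such that $r_k\le c+C_c\,r_j$ on $K_j\cap K_k$ for all $j,k$. Put
$$
\omega(t):=\inf_{c>0}\,\min\{1,\,c+C_c\,t\},\qquad \chi(t):=\sum_{m=0}^\infty q^{-m}\omega_m(t),\qquad 0\le t\le1,
$$
where $\omega_0(t)=t$ and $\omega_{m+1}=\omega_m\circ\omega$. Both $\omega$ and $\chi$ are continuous, concave, nondecreasing and zero at $0$. Moreover $\chi(t)\ge t$ and $\chi\circ\omega\le q\chi$. Since $r_k\le\omega(r_j)$, we get
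\begin{equation}\label{eq:chi}
\chi(r_k)\le q\,\chi(r_j)\quad\text{on }K_j\cap K_k.
\end{equation}

The function
$$
u_j:=-\sqrt{\ell_j\,\chi(r_j)}=\sup_{c>0}\left(-\frac c2\,\ell_j-\frac1{2c}\,\chi(r_j)\right)
$$
is continuous on $K_j$, and it is negative and psh on $\Omega\cap B(a_j,2\varepsilon)$. By \eqref{eq:ell} and \eqref{eq:chi}, we have $u_j<u_k$ on $\Omega\cap\partial B(a_j,2\varepsilon)\cap B(a_k,\varepsilon)$. It follows that
$$
u(z):=\max\{u_j(z):z\in K_j\}
$$
is a negative continuous psh function on $\Omega\cap V$. It tends to $0$ at $\partial\Omega$, because $u\ge u_k$ on $\Omega\cap B(a_k,\varepsilon)$. Finally, take an open set $W$ with $\partial\Omega\subset W\subset\subset V$, and $b>0$ with $u<-b$ on the compact set $\Omega\cap\partial W$. The function equal to $\max\{u,-b\}$ on $\Omega\cap W$ and to $-b$ on $\Omega\setminus W$ is negative, continuous and psh on $\Omega$, and it tends to $0$ at $\partial\Omega$.
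\end{proof}

\begin{thebibliography}{99}

\bibitem{AHP} B. Avelin, L. Hed and H. Persson, \emph{A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity}, Potential Anal. \textbf{43} (2015), 531--545.

\bibitem{Blocki} Z. B{\l}ocki, \emph{The complex Monge-Amp\`ere operator in hyperconvex domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 721--747.

\bibitem{Chen} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1009--1015.

\bibitem{CM} M. Col\c{t}oiu and N. Mihalache, \emph{Pseudoconvex domains on complex spaces with singularities}, Compositio Math. \textbf{72} (1989), 241--247.

\bibitem{Demailly} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DF} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

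\bibitem{Edigarian} A. Edigarian, \emph{On definitions of the pluricomplex Green function}, Ann. Polon. Math. \textbf{67} (1997), 233--246.

\bibitem{Nome} GPT-5.6 Sol and GPT-6 Astra, \emph{The elliptic nome, condenser capacity, and hyperconvexity}, manuscript (2026), as cited in \cite{WY}.

\bibitem{Harz} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KR} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem{Poletsky} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., 1991, 163--171.

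\bibitem{Slodkowski} Z. S{\l}odkowski, \emph{Analytic set-valued functions and spectra}, Math. Ann. \textbf{256} (1981), 363--386.

\bibitem{Stehle} J.-L. Stehl\'e, \emph{Fonctions plurisousharmoniques et convexit\'e holomorphe de certains fibr\'es analytiques}, Lecture Notes in Math. \textbf{474}, Springer, 1975, 155--179.

\bibitem{WY} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\end{thebibliography}

\end{document}
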